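\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\numberwithin{equation}{section}

\def\Pr{{\mathbf P}}
\def\X{{\mathfrak X}}
\def\T{{\mathcal T}}
\def\eps{\varepsilon}
\newcommand{\sq}{N^{1/2}}
\def\qed{\hfill\rule{.2cm}{.2cm}}

\begin{document}

\title{A short proof of the shape theorem\\ for random Bulgarian solitaire}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Popov showed that random Bulgarian solitaire in equilibrium is close to a
triangle with overwhelming probability. We give a short elementary proof,
based on the pigeonhole principle and Hoeffding's inequality. For a deck
of~$N$ cards, it also lowers the bound on the deviation from
$N^{1/2-1/144+o(1)}$ to $N^{3/8+o(1)}$.
\\[0.3cm]
{\bf Keywords:} Bulgarian solitaire, limit shape, random partition,
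stationary measure
\end{abstract}

\section{Introduction and results}
\label{s_intro}
Fix $p\in(0,1]$ and split~$N$ cards into piles. In one move, every nonempty
pile independently gives up one card with probability~$p$, and the cards given
up become a new pile. For $p=1$ this is {\it Bulgarian solitaire}, popularized
by Gardner~\cite{G}; see~\cite{D,M} for surveys. For $p<1$ it is the
{\it random Bulgarian solitaire} of Popov~\cite{P}.

The periodic configurations of the deterministic game were described by
Toom~\cite{T} and Brandt~\cite{Br}. If $N=1+\cdots+r+q$ with $0\leq q\leq r$,
each of them has the form
\begin{equation}
\label{periodic}
 (r+e_1,\ r-1+e_2,\ \ldots,\ 1+e_r,\ e_{r+1}), \qquad e_i\in\{0,1\}.
\end{equation}
Reaching such a configuration may take of order~$N$ moves~\cite{E,GH,I}.
Popov proved that $O(\sq)$ moves suffice to get macroscopically close to a
triangle from a reasonable start. His main result is that the stationary
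measure of the random game also concentrates near a triangle. His proof, the
only one we know of, estimates the decay of an energy on Etienne's
diagram~\cite{E}, dominates the random game by a deterministic game with
immigration of cards, and then bounds the stationary flow between several
families of sets of configurations.

Here we follow a single quantity, the number of piles. A pile born when there
are~$\ell$ piles receives about~$p\ell$ cards, so it lives for about~$\ell$
moves, whatever~$p$ is. By the pigeonhole principle, a rise in the number of
piles must then be preceded by a rise of almost the same size in a shorter
time. This cannot be repeated for long, so the number of piles is almost
nonincreasing. Conservation of cards then determines its value, and with it
the shape. The same argument serves for $p=1$ and for $p<1$.

Several ingredients have precedents. The sequence of numbers of piles was used
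for the deterministic game by Brandt~\cite{Br} and by Griggs and Ho~\cite{GH}.
The latter trace certain patterns in this sequence back to earlier and shorter
ones,\footnote{This description of~\cite{GH} is from memory. No result of that
paper is used.} and Lemma~\ref{ascent} is a version of that idea for rises of
any size and in the presence of noise. Eriksson, Jonsson and
Sj\"ostrand~\cite{EJS}, who obtain an exponential shape for a related game,
list the piles by age and sort them only at the end, as we do. The
concentration of each pile on the scale~$N^{1/4}$, and the count behind
Lemma~\ref{few}, are already used in~\cite{P}.

We keep the notation of~\cite{P}. The set of configurations (partitions
of~$N$) is~$\X_N$. A configuration~$S$ is written as a nonincreasing sequence,
extended by zeros when convenient; it has~$\ell(S)$ nonempty piles, the largest
of size~$R(S)$. The result of~$n$ moves from~$S$ is~$Q_p^{(n)}S$. For $p<1$ the
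chain is irreducible, since one can break any configuration into single cards
and then assemble any other, one pile at a time. Its stationary measure
is~$\pi_{p,N}$.

Let~$\rho$ be the supremum distance between sequences. Put $y^+=\max\{y,0\}$
and $\lambda=(2N/p)^{1/2}$, and define
\begin{align*}
 \T(p,N) &= \big(\lceil p(\lambda-j)^+\rceil\big)_{j\geq 1},\\
 \T(\eps,p,N) &= \{S\in\X_N: \rho(S,\T(p,N))\leq\eps\sq\}.
\end{align*}
Let~$\T_0^N$ be the configuration~(\ref{periodic}) in which $e_i=1$ exactly for
$i\leq q$. The set $\T(\eps,1,N)$ is called {\it nondegenerate} if it contains
every $S\in\X_N$ with $\rho(S,\T_0^N)\leq 1$.

The first result is Theorem~1.1 of~\cite{P}.
\begin{theo}
\label{det}
For any $\eps,\gamma_1,\gamma_2>0$ there is $v_0=v_0(\eps,\gamma_1,\gamma_2)$
with the following property. If $\T(\eps,1,N)$ is nondegenerate and
$S_0\in\X_N$ satisfies $\ell(S_0)\leq\gamma_1\sq$ and $R(S_0)\leq\gamma_2\sq$,
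then $Q_1^{(n)}S_0\in\T(\eps,1,N)$ for all $n\geq v_0\sq$.
\end{theo}

The main result is the following.
\begin{theo}
\label{ran}
Let $0<p<1$ and $0<a<1/8$. There is $v_1=v_1(a,p)>0$ such that, for all
$N\geq 1$,
\begin{equation}
\label{main}
 \pi_{p,N}\big(\T(N^{-a},p,N)\big)\geq 1-\exp\big(-v_1N^{1/2-4a}\big).
\end{equation}
\end{theo}
This contains Theorem~1.2 of~\cite{P}, which has $a<1/144$ and an unspecified
positive power of~$N$ in the exponential. (The case $a\leq 0$ follows because
the set grows as~$a$ decreases.) Section~\ref{s_fr} comments on the exponents.

\section{Proofs}
\label{s_proofs}
Section~\ref{s_age} involves no probability. It shows that the configuration
is nearly triangular provided that, for long enough, all piles have had roughly
their expected sizes. We check this hypothesis for $p=1$ in
Section~\ref{s_det} and for $p<1$ in Section~\ref{s_ran}. We quote only
Hoeffding's inequality and, for small~$N$ in Theorem~\ref{det}, the
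description~(\ref{periodic}).

\subsection{Representation by ages and its properties}
\label{s_age}
Consider a trajectory $S_0,S_1,\ldots$ of the game and write
$\ell_t=\ell(S_t)$. Give the piles of~$S_0$ negative labels, and give the
label~$s$ to the pile formed in the move from~$S_s$ to~$S_{s+1}$, even if it
receives no cards. Empty piles stay on the table and remain empty, but are not
counted in~$\ell_t$. For $1\leq j\leq t$, let~$x_j(t)$ be the size at time~$t$
of pile~$t-j$; we say that this pile has {\it age}~$j$.

Fix an integer $K\geq 1$ and a real number $\Delta\geq 1$. Call a time
$t\geq K$ {\it regular} if all piles with labels at most $t-K$ are empty at
time~$t$, and
\begin{equation}
\label{reg}
 p(\ell_{t-j}-j-\Delta)^+\leq x_j(t)\leq p(\ell_{t-j}-j+\Delta)^+,
 \qquad j=1,\ldots,K.
\end{equation}
At a regular time we have $\ell_t<K$ and $x_1(t)+\cdots+x_K(t)=N$.

The next lemma is the key step.
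\begin{lmm}
\label{ascent}
Let $t<t'$ be regular times with $h:=\ell_{t'}-\ell_t>0$. Then there are times
$s,s'$ with $t-K\leq s<s'<t'$ such that
\[
 s'-s\leq (t'-t)-(h-1) \qquad\mbox{and}\qquad \ell_{s'}-\ell_s\geq h-3\Delta.
\]
\end{lmm}

\noindent
{\it Proof.}
Each move creates one pile, so from time~$t$ to time~$t'$ the number of empty
piles grows by exactly $g:=t'-t-h$. Let~$s$ be the largest label of an empty
pile at time~$t$. By regularity, $t-K\leq s<t$. The $g+1$ piles
$s+1,\ldots,s+g+1$ have all been formed by time~$t'$, because
$s+g+1\leq t+g<t'$. None of them is among the empty piles of time~$t$, so one
of them, say pile~$s'$, is nonempty at time~$t'$. The inequality $s'-s\leq g+1$
is the first claim.

Pile~$s$ is empty at time~$t$. Pile~$s'$ is nonempty at time~$t'$, and so has
age less than~$K$. Hence~(\ref{reg}) gives
\[
 \ell_s\leq t-s+\Delta, \qquad \ell_{s'}>t'-s'-\Delta.
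\]
Subtracting, $\ell_{s'}-\ell_s>t'-t-(g+1)-2\Delta=h-1-2\Delta\geq h-3\Delta$.
\qed

\medskip

We will use the following comparison of a sum with an integral, valid for all
real~$y$:
\begin{equation}
\label{area}
 \tfrac12\big((y-1)^+\big)^2\leq\sum_{j\geq 1}(y-j)^+\leq\tfrac12(y^+)^2.
\end{equation}

\begin{lmm}
\label{shape}
Let $k\geq 1$ be an integer. If all times in $[n-(k+2)K,\,n+K]$ are regular,
then
\[
 \rho(S_n,\T(p,N))\leq 7k\Delta+K/k.
\]
\end{lmm}

\noindent
{\it Proof.}
Put $\eta=3k\Delta+K/k$. We first show that
\begin{equation}
\label{mono}
 \ell_{t'}\leq\ell_t+\eta \quad\mbox{whenever } n-2K\leq t\leq t'\leq n+K
 \mbox{ and } t'-t\leq K.
\end{equation}
Call $\ell_{t'}-\ell_t$ the height of the pair $(t,t')$, and $t'-t$ its width.
If some pair violates~(\ref{mono}), apply Lemma~\ref{ascent} to it, then to the
resulting pair, and so on. After $i<k$ applications both times lie in
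$[n-(i+2)K,\,n+K]$, so they are regular, and the height exceeds
$\eta-3i\Delta\geq 1+K/k$. The lemma therefore applies once more, and reduces
the width by more than~$K/k$. After~$k$ applications the width, initially at
most~$K$, is negative. This contradiction proves~(\ref{mono}).

Next, let $u\in[n-K,n]$. For $1\leq j\leq K$, (\ref{mono}) gives
$\ell_{u-j}\geq\ell_u-\eta$ and $\ell_{u+K-j}\leq\ell_u+\eta$. Count the cards
by~(\ref{reg}), at time~$u$ for a lower bound and at time $u+K$ for an upper
bound:
\[
 p\sum_{j\geq 1}(\ell_u-\eta-\Delta-j)^+\leq N\leq
 p\sum_{j\geq 1}(\ell_u+\eta+\Delta-j)^+.
\]
(On the left, the terms with $j>K$ vanish because $\ell_u<K$.) Since
$N=p\lambda^2/2$, it follows from~(\ref{area}) that
\begin{equation}
\label{const}
 |\ell_u-\lambda|\leq\eta+\Delta+1 \qquad\mbox{for all } u\in[n-K,n].
\end{equation}

Finally, put $c_j=p(\lambda-j)^+$ and $d=\eta+2\Delta+1$. Let $x_j=x_j(n)$ for
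$j\leq K$ and $x_j=0$ for $j>K$. Then $|x_j-c_j|\leq d$ for all~$j$. For
$j\leq K$ this follows from~(\ref{reg}) and~(\ref{const}), and for $j>K$ from
$\lambda\leq\ell_n+d<K+d$. As~$(c_j)$ is nonincreasing, $x_1,\ldots,x_j$ are
all at least $c_j-d$, while only $x_1,\ldots,x_{j-1}$ can exceed $c_j+d$. So
the $j$th largest term of~$(x_i)$, which is the $j$th term of~$S_n$, is also
within~$d$ of~$c_j$. Rounding~$c_j$ up, we get
$\rho(S_n,\T(p,N))\leq d+1\leq 7k\Delta+K/k$.
\qed

\medskip

The last lemma of this section will let us take~$K$ of order~$\sq$. From now
on, $m=\lceil\sq\rceil$.
\begin{lmm}
\label{few}
Let $t\geq m$. Suppose that each pile that is nonempty at both times $t-m$
and~$t$ loses at least $pm/2$ cards in between. Then $\ell_t\leq 3m/p$.
\end{lmm}

\noindent
{\it Proof.}
At time $t-m$ these piles hold at most $N\leq m^2$ cards in total, so there are
at most $2m/p$ of them. Every other nonempty pile at time~$t$ was formed in one
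of the last~$m$ moves.
\qed

\subsection{Proof of Theorem~\ref{det}}
\label{s_det}
Let $p=1$, $\Delta=1$ and $K=\lceil(\gamma_1+\gamma_2+4)m\rceil$, so that
$K\leq C\sq$ with $C=2(\gamma_1+\gamma_2+5)$. We have $\ell_t\leq\ell_0+m$ for
$t\leq m$, and $\ell_t\leq 3m$ for $t\geq m$ by Lemma~\ref{few}. Thus
$\ell_t<K$ for all~$t$. Since $R(S_0)\leq K$ and
$x_j(t)=(\ell_{t-j}-j+1)^+$, every time $t\geq K$ is regular. By
Lemma~\ref{shape}, for every integer $k\geq 1$,
\begin{equation}
\label{rate}
 \rho(S_n,\T(1,N))\leq 7k+C\sq/k \qquad\mbox{for all } n\geq (k+3)C\sq.
\end{equation}
With $k=\lceil 2C/\eps\rceil$ and $v_0=(k+3)C$, this proves the theorem for
$N\geq(14k/\eps)^2$.

For each of the finitely many smaller~$N$, the game is periodic after at most
$|\X_N|$ moves. By~(\ref{periodic}) it then stays within distance~$1$
of~$\T_0^N$, hence in $\T(\eps,1,N)$ by nondegeneracy. So it suffices to
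increase~$v_0$.
\qed

\subsection{Proof of Theorem~\ref{ran}}
\label{s_ran}
Let $0<p<1$ and $K=\lceil 4m/p\rceil$. Hoeffding's inequality~\cite{H} implies
that a binomial variable~$B$ with parameters $i\leq K$ and~$p$ satisfies
\begin{equation}
\label{hoeff}
 \Pr\big[\,|B-ip|>D\,\big]\leq 2e^{-2D^2/K} \qquad\mbox{for all } D>0.
\end{equation}

\begin{lmm}
\label{good}
Let $N\geq N_0(p)$ and $3\leq\Delta\leq m$. From any initial configuration,
all times in $[N^2,3N^2]$ are regular with probability at least
$1-N^5\exp(-2p^2\Delta^2/(9K))$.
\end{lmm}

\noindent
{\it Proof.}
Let each pile, empty or not, toss its own $p$-coin at every move after its
formation. A nonempty pile gives up a card when its coin shows heads. Put
$D=p\Delta/3$, and consider the following conditions on the first~$3N^2$ moves:
\begin{itemize}
\item[(a)] for every pile and every run of $i\leq K$ consecutive tosses of its
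coin, the number of heads is within~$D$ of~$ip$;
\item[(b)] for every~$s$ with $\ell_s\leq K$, the initial size of pile~$s$ is
within~$D$ of~$p\ell_s$.
\end{itemize}
Given the trajectory up to time~$s$, the initial size of pile~$s$ is binomial
with parameters~$\ell_s$ and~$p$, so~(\ref{hoeff}) applies to each condition.
Their number is at most $(N+3N^2)\cdot 3N^2K+3N^2\leq N^5/2$. Hence they all
hold with at least the stated probability. Assume that they do, and consider
only times up to~$3N^2$.

By~(a), a pile that stays nonempty through~$m$ consecutive moves loses at least
$pm-D\geq pm/2$ cards during them. This has two consequences. First, the piles
with labels less than~$m$, having at most~$m^2$ cards each, are empty by time
$m+m\lceil 2m/p\rceil\leq N^2$. Second, by Lemma~\ref{few},
\begin{equation}
\label{bound}
 \ell_s\leq 3m/p\leq K-\Delta \qquad\mbox{for } s\geq m.
\end{equation}

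Now take a pile $s\geq m$. Its size at age $j\leq K$ is $(X-H)^+$, where~$X$ is
its initial size and~$H$ is the number of heads in its first $j-1$ tosses.
By~(a), (b) and~(\ref{bound}),
\[
 |X-H-p(\ell_s-j)|\leq 2D+p\leq p\Delta.
\]
This gives~(\ref{reg}) whenever $t-K\geq m$, in particular for $t\geq N^2$.
Taking $j=K$ and using~(\ref{bound}), we also see that pile~$s$ is empty from
time $s+K$ on. So all times in $[N^2,3N^2]$ are regular.
\qed

\medskip

To prove the theorem, choose
\[
 k=\lceil 2KN^{a-1/2}\rceil, \qquad \Delta=\frac{N^{1/2-a}}{14k},
\]
so that $7k\Delta+K/k\leq N^{1/2-a}$. Here $K$, $k$ and~$\Delta$ are of order
$\sq$, $N^a$ and $N^{1/2-2a}$, respectively. For large~$N$ we therefore have
$3\leq\Delta\leq m$, $(k+2)K\leq N^2$ and $2p^2\Delta^2/(9K)\geq cN^{1/2-4a}$,
with $c=c(a,p)>0$. Start the game from~$\pi_{p,N}$. Then~$S_{2N^2}$ also has
law~$\pi_{p,N}$, and Lemmas~\ref{good} and~\ref{shape}, with $n=2N^2$, give
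\[
 \pi_{p,N}\big(\T(N^{-a},p,N)\big)\geq 1-N^5\exp\big(-cN^{1/2-4a}\big).
\]
Since $a<1/8$, this proves~(\ref{main}) with $v_1=c/2$ for all large~$N$.

The finitely many remaining~$N$ are covered by decreasing~$v_1$, provided that
$\T(N^{-a},p,N)$ is nonempty; indeed, $\pi_{p,N}$ has full support. Remove one
card from each pile of $\T(p,N)$. By~(\ref{area}), at most $p\lambda^2/2=N$
cards remain. Add piles of size one until there are exactly~$N$ cards. The
result is within distance $1\leq N^{1/2-a}$ of $\T(p,N)$, as required.
\qed

\section{Final remarks}
\label{s_fr}
Let $0<\alpha<1/4$. Taking $k=\lceil 2CN^\alpha\rceil$ in~(\ref{rate}) shows
that, for large~$N$ and initial configurations as in Theorem~\ref{det}, the
deterministic game reaches $\T(N^{-\alpha},1,N)$ in $O(N^{1/2+\alpha})$ moves.
The bound given in~\cite{P} is $O(N^{1/2+36\alpha})$.

Inequality~(\ref{mono}) resembles Oleinik's one-sided estimate~\cite{O} for the
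Burgers equation: after~$k$ generations of piles, the upward slope of
$t\mapsto\ell_t$ is at most about~$1/k$, apart from an accumulated error of
order~$k\Delta$. Balancing the two terms, with~$K$ of order~$\sq$ and~$\Delta$
slightly above~$N^{1/4}$, produces the exponent~$3/8$. Popov conjectured that
the typical deviation from the triangle is of order~$N^{1/4}$. We do not prove
this; our argument makes no use of cancellation between the errors of
different piles.

\begin{thebibliography}{99}

\bibitem{Br} J.~Brandt (1982) Cycles of partitions.
{\it Proc. Amer. Math. Soc.} {\bf 85}, 483--486.

\bibitem{D} V.~Drensky (2015) The Bulgarian solitaire and the mathematics
around it. arXiv:1503.00885.

\bibitem{EJS} K.~Eriksson, M.~Jonsson, J.~Sj\"ostrand (2017) An exponential
limit shape of random $q$-proportion Bulgarian solitaire. arXiv:1703.07102.

\bibitem{E} G.~Etienne (1991) Tableaux de Young et solitaire bulgare.
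{\it J. Combin. Theory Ser.~A} {\bf 58}, 181--197.

\bibitem{G} M.~Gardner (1983) Mathematical games.
{\it Scientific American} {\bf 249}, 12--21.

\bibitem{GH} J.R.~Griggs, C.-C.~Ho (1998) The cycling of partitions and
compositions under repeated shifts. {\it Adv. Appl. Math.} {\bf 21}, 205--227.

\bibitem{H} W.~Hoeffding (1963) Probability inequalities for sums of bounded
random variables. {\it J. Amer. Statist. Assoc.} {\bf 58}, 13--30.

\bibitem{I} K.~Igusa (1985) Solution of the Bulgarian solitaire conjecture.
{\it Math. Mag.} {\bf 58}, 259--271.

\bibitem{M} R.~Me\v{s}trovi\'c (2026) A short survey of the game Bulgarian
solitaire and related games. arXiv:2607.17194.

\bibitem{O} O.A.~Oleinik (1957) Discontinuous solutions of non-linear
differential equations. {\it Uspekhi Mat. Nauk} {\bf 12} (3), 3--73.

\bibitem{P} S.~Popov (2005) Random Bulgarian solitaire.
{\it Random Structures Algorithms} {\bf 27}, 310--330. arXiv:math/0401385.

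\bibitem{T} A.~Toom (1981) Solution of problem M655. {\it Kvant}.
For an exposition, see T.A.~Hart, G.~Khan, M.R.~Khan, Revisiting Toom's proof
of Bulgarian solitaire, arXiv:1101.1546.

\end{thebibliography}

\end{document}
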